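# A short, sharp proof that additive noise makes randomized approximation algorithms private

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tětek proved that Laplace noise makes an approximation algorithm with subexponential error purely differentially private, even when $k$ adaptive queries are answered with the same random seed. He also gave a one-query analogue for errors with a bounded moment. We derive both results, each in a few lines, from a single likelihood-ratio inequality. The argument lowers the constant in the main theorem from $3+12\log 2$ to $1+4\log 2$. It gives the exact privacy loss in the bounded-moment theorem, correcting the constant stated there, and extends that theorem to $k$ adaptive queries under the optimal moment condition.

## 1. Setting and results

### Setting

Datasets carry a symmetric neighbor relation $\sim$. A mechanism $M$ is *$\varepsilon$-differentially private* ($\varepsilon$-DP) [3] if
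$$\Pr[M(D)\in S]\le e^{\varepsilon}\Pr[M(D')\in S]$$
for all $D\sim D'$ and all measurable $S$. Logarithms are natural.

An algorithm with random seed $r$ returns a real number $A_r(D,x)$ on a dataset $D$ and a query $x$ from a countable set $U$. It approximates a function $g$ satisfying
$$|g(D,x)-g(D',x)|\le \Delta_1\qquad\text{for all }D\sim D',\ x\in U.$$
We consider two hypotheses on the error $R=A_r(D,x)-g(D,x)$. Each is required for every fixed $D$ and $x$.

- **(E)** Subexponential error: $\Pr[|R|\ge v]\le 2e^{-v/\Delta_2}$ for all $v>0$.
- **(M)** Bounded moment: $\mathbb E|R|^\alpha\le\Delta_2^\alpha$.

If $\Delta_2=0$, both mean that $R=0$ almost surely. We exclude the trivial case $\Delta_1=\Delta_2=0$.

**The mechanism.** Draw one secret seed $r$ and an independent noise vector $Y\in\mathbb R^k$. In round $i=1,\dots,k$, an analyst chooses the query $x_i$ with probability $\pi_i(x_i\mid x_{<i},y_{<i})$ and receives
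$$y_i=A_r(D,x_i)+Y_i.$$
The output is the whole transcript $(x,y)\in U^k\times\mathbb R^k$. All rounds share the seed, so the usual composition theorem does not apply.

### Previous results

The main theorem of Tětek [7] is the following. Numbering and constants refer throughout to the arXiv version.

> **Theorem A** ([7, Theorem 10]). Assume (E), and let the $Y_i$ be independent Laplace variables of scale $ck(\Delta_1+\Delta_2)/\varepsilon$. The mechanism is $\varepsilon$-DP for $c=3+12\log2$ and $\varepsilon\le c/6$. If $k=1$, then $c=1+4\log 2$ and $\varepsilon\le c/2$ suffice.

His second main result is stated as follows.

> **Statement B** ([7, Theorem 14]). Assume (M) with $\alpha>1$, and let $k=1$. Let $Y$ have density proportional to $(1+|y|/s)^{-\alpha}$, where $s=c(\Delta_1+\Delta_2)/\varepsilon$. The mechanism is $\varepsilon$-DP for $c=\alpha+2+1/(\alpha-1)$ and $\varepsilon\le c$.

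I know of no proofs of these results other than Tětek's. Independently, Blocki, Grigorescu, Mukherjee and Zhou [1] privatized approximation algorithms by a different method, which absorbs the failure probability into the $\delta$ of $(\varepsilon,\delta)$-privacy. The Wasserstein mechanism [6] compares noisy versions of two distributions, but it needs a coupling with bounded displacement, which need not exist here. Pierquin et al. [5] relax that requirement to moment bounds for Rényi divergences of finite order.

### What is new

The main contribution is the short common proof, in Section 2, of the next two theorems.

**Theorem 1.** *Assume (E). Let the $Y_i$ be independent Laplace variables of scale $b$, and suppose $t:=k\Delta_2/b<1$. Then the mechanism is $\eta_1$-DP, where*
$$\eta_1=\frac{k\Delta_1}{b}+(1+2\log2)\,t+\log\frac1{1-t}.$$
*In particular, for every $k$, the scale $b=ck(\Delta_1+\Delta_2)/\varepsilon$ gives $\varepsilon$-DP whenever $c\ge1+4\log2$ and $0<\varepsilon\le c/2$.*

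This contains both cases of Theorem A.

**Theorem 2.** *Assume (M) with $\alpha>k$. Let $Y$ have density proportional to $(1+\|y\|_1/s)^{-\alpha}$ on $\mathbb R^k$. Then the mechanism is $\eta_2$-DP, where*
$$\eta_2=\alpha\log\Bigl(1+\frac{k(\Delta_1+2\Delta_2)}{s}\Bigr).$$
*In particular, any $s\ge\alpha k(\Delta_1+2\Delta_2)/\varepsilon$ gives $\varepsilon$-DP, for every $\varepsilon>0$.*

For $k=1$, this gives Statement B with $c=2\alpha$ and no restriction on $\varepsilon$. That implies Statement B as printed when $\alpha\le(3+\sqrt5)/2$. For larger $\alpha$ the printed constant is too small, and Statement B is false (Section 3.2).

Section 3 is not needed for the proofs of Theorems 1 and 2. It shows that $\eta_1$ is within $t^2/(2k)$ of optimal, that $\eta_2$ is exactly optimal, and that the condition $\alpha>k$ is necessary.

## 2. The proofs

Fix neighbors $D\sim D'$ and a sequence $x\in U^k$. For independent seeds $r,r'$, put
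$$Z=(A_r(D,x_i))_{i\le k},\qquad Z'=(A_{r'}(D',x_i))_{i\le k}.$$
Let $R_i$ and $R_i'$ be the errors of $Z_i$ and $Z_i'$. The triangle inequality gives
$$\|Z-Z'\|_1\le k\Delta_1+\sum_i|R_i|+\sum_i|R_i'|.\tag{1}$$
Write $p_D(x,y)$ for the density of the transcript on input $D$, with respect to counting measure times Lebesgue measure.

**Lemma.** *Suppose $Y$ has density $f\propto e^{-\varphi}$, where $\varphi:\mathbb R^k\to[0,\infty)$ satisfies $\varphi(u+v)\le\varphi(u)+\varphi(v)$. Suppose that*
$$K:=\mathbb E_r\exp\bigl(\mathbb E_{r'}\,\varphi(Z-Z')\bigr)$$
*is finite. Then $p_D(x,y)\le K\,p_{D'}(x,y)$ for all $y$.*

*Proof.* By the chain rule, the density of the transcript given $r$ is $f(y-Z)\prod_i\pi_i(x_i\mid x_{<i},y_{<i})$. The product depends on neither the seed nor the dataset. So $p_D(x,y)$ and $p_{D'}(x,y)$ are the same multiple of $\mathbb E_r e^{-\varphi(y-Z)}$ and $\mathbb E_{r'}e^{-\varphi(y-Z')}$, respectively. Apply Jensen's inequality $\mathbb E e^{-W}\ge e^{-\mathbb EW}$ to the latter, and then use subadditivity:
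$$\frac{\mathbb E_r\,e^{-\varphi(y-Z)}}{\mathbb E_{r'}\,e^{-\varphi(y-Z')}}
\ \le\ \mathbb E_r\exp\Bigl(\mathbb E_{r'}\bigl[\varphi(y-Z')-\varphi(y-Z)\bigr]\Bigr)\ \le\ K.\qquad\blacksquare$$

If $K\le e^\eta$ for all $D\sim D'$ and all $x$, then integrating over transcripts shows that the mechanism is $\eta$-DP. Here $x$ is only the point at which a density is evaluated. The seeds in $K$ therefore have their original, unconditioned law, and (E) and (M) apply even though the analyst is adaptive.

**Proof of Theorem 1.** Take $\varphi(u)=\|u\|_1/b$. Hypothesis (E) says that each $|R_i|$ and each $|R_i'|$ is stochastically dominated by $\Delta_2(\log2+\xi)$, where $\xi$ is exponential with mean $1$. Using this, and the AM–GM inequality for the second bound, we get
$$\mathbb E\sum_i\frac{|R_i'|}{b}\le(1+\log2)\,t,\qquad
\mathbb E\,e^{\sum_i|R_i|/b}\le\frac1k\sum_i\mathbb E\,e^{k|R_i|/b}\le\mathbb E\,e^{t(\log 2+\xi)}=\frac{2^t}{1-t}.$$
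By (1),
$$K\le e^{k\Delta_1/b}\cdot e^{(1+\log2)t}\cdot\frac{2^t}{1-t}=e^{\eta_1}.$$
For the last assertion, we have $t\le\varepsilon/c\le1/2$, so $\log\frac1{1-t}\le(2\log2)\,t$ by convexity. Hence $\eta_1\le(1+4\log2)\,k(\Delta_1+\Delta_2)/b\le\varepsilon$. $\blacksquare$

**Proof of Theorem 2.** Take $\varphi(u)=\alpha\log(1+\|u\|_1/s)$. It is subadditive because $1+a+a'\le(1+a)(1+a')$ for $a,a'\ge0$, and $e^{-\varphi}$ is integrable because $\alpha>k$. By Jensen's inequality, followed by (1) and the triangle inequality in $L^\alpha$,
$$K\le\mathbb E_{r,r'}\Bigl[\Bigl(1+\frac{\|Z-Z'\|_1}{s}\Bigr)^{\alpha}\Bigr]\le\Bigl(1+\frac{k\Delta_1+2k\Delta_2}{s}\Bigr)^\alpha=e^{\eta_2}.$$
The last assertion follows from $\log(1+a)\le a$. $\blacksquare$

## 3. Sharpness

All examples use the fixed queries $1,\dots,k$. In Propositions 3 and 4 the output densities are positive and continuous, so $\eta$-DP forces their ratio to be at most $e^\eta$ at every point.

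### 3.1 Laplace noise

**Proposition 3.** *For $t<1$, the value $\eta_1$ in Theorem 1 cannot be replaced by anything smaller than $\eta_1-t^2/(2k)$. For $t\ge1$, no finite bound holds.*

*Proof.* Take two neighboring datasets, with $g(D,i)=\Delta_1$ and $g(D',i)=0$. Let the seed encode independent exponential variables $\xi_1,\dots,\xi_k$ of mean $1$. Set
$$A_r(D,i)=\Delta_1+\Delta_2(\log2+\xi_1),\qquad A_r(D',i)=-\Delta_2(\log2+\xi_i).$$
Then (E) holds. Evaluate both output densities at $y=(m,\dots,m)$ and multiply them by $e^{km/b}$. As $m\to\infty$, the quantity $m-|m-z|$ increases to $z$. By monotone convergence, the ratio of the densities tends to
$$\frac{\mathbb E\,e^{\sum_iZ_i/b}}{\mathbb E\,e^{\sum_iZ'_i/b}}
=e^{k\Delta_1/b}\;4^t\,(1+t/k)^k\;\mathbb E\,e^{t\xi_1}.$$
This is infinite for $t\ge1$. For $t<1$, its logarithm is $\eta_1-t+k\log(1+t/k)\ge\eta_1-t^2/(2k)$. $\blacksquare$

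Tětek [7, Section 6] asks for the best constants. Taking $\Delta_1=0$ and $t=1/2$, and letting $k\to\infty$, shows that $1+4\log2$ is the least $c$ that works for all $k$ and all $\varepsilon\le c/2$. Also, the upper and lower bounds both equal $k\Delta_1/b+(2+2\log2)t+O(t^2)$. So for each $k$, the best $c$ tends to $2+2\log2$ as $\varepsilon\to0$.

### 3.2 Polynomial-tailed noise and the constant in Statement B

**Proposition 4.** *For every choice of parameters, $\eta_2$ in Theorem 2 is best possible.*

*Proof.* Take $g$ as above, and the deterministic answers $A(D,i)=\Delta_1+\Delta_2$ and $A(D',i)=-\Delta_2$. Then (M) holds, and at $y=Z$ the density ratio is exactly $e^{\eta_2}$. $\blacksquare$

Consequently, Theorem 2 proves Statement B for every choice of $(\alpha,\Delta_1,\Delta_2,\varepsilon)$ for which it is true.

With $k=1$, $\Delta_1=0$ and the scale in Statement B, the exact loss is $\alpha\log(1+2\varepsilon/c)$. This exceeds $\varepsilon$ for small $\varepsilon$ whenever $c<2\alpha$. Thus $2\alpha$ is the optimal constant.

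The printed constant $\alpha+2+1/(\alpha-1)$ is at least $2\alpha$ exactly when $\alpha^2-3\alpha+1\le0$, that is, when $1<\alpha\le(3+\sqrt5)/2$. For example, at $\alpha=3$ and $\varepsilon=0.1$ the loss is $3\log(57/55)>0.107$, which exceeds $\varepsilon$.

The discrepancy has a simple source. Lemma 13 of [7] requires an extra factor $(1-2^{-1/\alpha})^{-1}$ in the scale, and that factor is dropped in Theorem 14. It is at least $\alpha/\log2$, so restoring it makes the constant larger than $2\alpha$. Theorem 2 therefore implies the repaired statement for all $\alpha>1$.

The asymptotic form in the introduction of [7] is unaffected. For $k=1$, $\alpha=3$ and $\Delta_1=\Delta_2=\Delta$, Theorem 2 allows $\mathbb E|Y|=s=9\Delta/\varepsilon$.

### 3.3 How many moments are needed

Tětek [7, Section 6] conjectures that a fixed number of moments cannot support arbitrarily many dependent queries, and asks how many moments $k$ queries require. Theorem 2 and the next proposition show that the condition is exactly $\alpha>k$. The proof is a packing argument in the style of Hardt and Talwar [4].

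**Proposition 5.** *Let $0<\alpha\le k$ and $\Delta_2>0$. There is an algorithm satisfying (M), with $g\equiv0$, for which no data-independent law of $Y$ makes the mechanism $\varepsilon$-DP for any finite $\varepsilon$.*

*Proof.* Rescale so that $\Delta_2=1$. The datasets are the points $z\in\mathbb Z^k$, and each $z\ne0$ is a neighbor of $0$. On input $0$, the answer vector is $0$. On input $z\ne0$, it is $z$ with probability $\|z\|_\infty^{-\alpha}$ and $0$ otherwise. Then (M) holds.

Choose a half-open, axis-parallel unit cube $Q$ with $\Pr[Y\in Q]>0$. Privacy between the inputs $z$ and $0$ would give
$$\Pr[Y\in z+Q]\ \ge\ e^{-\varepsilon}\,\|z\|_\infty^{-\alpha}\,\Pr[Y\in Q].$$
The cubes $z+Q$ are disjoint, so the left sides sum to at most $1$. The right sides have infinite sum, because $\sum_{z\neq0}\|z\|_\infty^{-\alpha}\ge\sum_{n\ge1}n^{k-1-\alpha}=\infty$. This is a contradiction. $\blacksquare$

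## 4. Comparison with the original proof, and credit

The original proof compares each output density, from above and below, with the density of the noise alone. It does this separately for the two noise laws, and then adds a reduction for adaptive queries. Section 2 compares the two transcript densities directly, once.

| Step in [7] | Here |
|---|---|
| Subexponential diameter of a shifted variable (Fact 5) | Not needed |
| Subexponential diameter of a sum, losing a factor $3$ (Lemma 6, Appendix A) | AM–GM |
| Upper and lower exponential-moment bounds via quantile integrals (Lemma 7) | $\mathbb E\xi=1$ and $\mathbb Ee^{t\xi}=1/(1-t)$ |
| Two-sided density estimates for each noise law (Lemmas 8 and 13) | The one display in the proof of the Lemma |
| Adaptivity via coin-flip simulation and equivalence classes (Lemma 9) | The analyst's factor cancels |
| The integral inequality described there as the technically hardest part (Lemma 12) | Not needed |

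Several ingredients are not new. Writing the output density as an average of shifted noise densities and applying the triangle inequality is Tětek's starting point. The bound $2^t/(1-t)$ appears in his Lemma 7. Our AM–GM step is the convexity argument behind the triangle inequality for Orlicz norms, used without converting back to tail bounds. The principle that adaptivity costs nothing under pure privacy is known; see Denisov et al. [2, Proposition 2.1]. The subadditivity of $\log(1+\|u\|)$ is a form of Peetre's inequality.
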